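\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\W{\mathcal W}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Wiggle Islands by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari showed, with the help of a computer, that the space of wiggles is
disconnected. We give a proof that needs no computer, and which yields
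infinitely many islands.
\end{abstract}

\maketitle

\section{Wiggles and islands}

Let $z$ be a complex number with $|z|<1$ and $|1-z|<1$. Consider the contractions
$$f_z(x)=z-zx,\qquad g_z(x)=1+(z-1)x$$
of $\C$, and the contractions $F(t)=(1-t)/2$ and $G(t)=1-t/2$ of $I:=[0,1]$.
The {\em squiggle} $w_z:I\to\C$ is the unique continuous map with
$$w_z\circ F=f_z\circ w_z,\qquad w_z\circ G=g_z\circ w_z.$$
It is a {\em wiggle} if it is injective, and $\W$ denotes the set of $z$ for
which this happens. For example $w_{1/2}$ is the identity, so $1/2\in\W$. An
{\em island} is a component of $\W$ that does not contain $1/2$. The terminology
is from Calegari \cite{Calegari}, whose main theorem is the first sentence of
the following statement.

\begin{theorem}[Islands]\label{theorem:islands}
The set $\W$ is disconnected. In fact, every neighborhood of $0$ contains
infinitely many components of $\W$.
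\end{theorem}

The proof uses nothing beyond Kronecker's density theorem, Rouch\'e's theorem,
the implicit function theorem and the degree of a planar map.

\begin{remark}[The picture]
For suitable small $z$ the squiggle is a tight double spiral, which from afar
looks like a round disk. Whether it is embedded depends on whether one point
lies in a certain set of averages of pairs of its points. This set also looks
like a disk. Under magnification its edge resolves into a row of unit disks
centered at the integers, each of which again has such an edge. Magnifying a
corner where two neighboring disks cross, we see two rows. By magnifying
repeatedly at well chosen places we turn the rows until they face one another.
Then two disks from each row enclose a hole (Figure~\ref{figure:hole}), and
the hole contains an island.
\end{remark}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.2]
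\foreach \x in {-0.5,0.5} \foreach \y in {-0.9,0.9}
  \fill[blue!15] (\x,\y) circle (1);
\foreach \x in {-0.5,0.5} \foreach \y in {-0.9,0.9}
  \draw[blue!70] (\x,\y) circle (1);
\draw[thick] (0,0) circle (0.5);
\end{tikzpicture}
\caption{The unit disks about $\pm\frac12\pm\frac9{10}i$ cover the circle
$|\zeta|=\frac12$ but miss its center.}\label{figure:hole}
\end{figure}

\subsection{Holes in parameter spaces}

The proof in \cite{Calegari} is the only earlier one we know of. It locates an
island near $0.3409+0.43486i$. A program checks that $2^{18}$ disks lie in an
enclosing polygon, covers a circle of parameters by $1046$ disks on each of which
two pieces of the curve are forced to cross, and verifies that the center of the
circle lies in $\W$. As is noted there, the arithmetic does not use directed
rounding. We keep two things from that paper: the plan of surrounding a wiggle
by a loop of non-wiggles, and the extra self-similarity $h$, which is verified
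afresh in Lemma~\ref{lemma:root}. According to \cite{Calegari}, the set $\W$ was
also studied in unpublished work of Astala, Rohde and Schramm.

For the Barnsley--Harrington connectedness locus, Bandt \cite{Bandt} certified
one exotic hole, and Calegari, Koch and Walker \cite{CKW} certified infinitely
many. Our Lemma~\ref{lemma:disk} is an elementary instance of the principle
behind their {\em traps}, that paths which cross continue to meet after
perturbation. Espigule \cite{Espigule} finds infinitely many holes for collinear
systems with more maps, enclosing each by four overlapping regions with the aid
of algebraic certificates. These papers also test a parameter by asking whether
one point lies in a set of differences.

Renormalizing the relative position of two pieces of a fractal is a standard
device; see Bandt and Graf \cite{Bandt_Graf} and Moreira and Yoccoz
\cite{Moreira_Yoccoz}. The limit we take, in which the powers of one spiral
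similarity approximate a lattice of translations, is familiar from
J{\o}rgensen's work on cyclic Kleinian groups \cite{Jorgensen}.

\section{Beads and disks}\label{section:beads}

In this section we reduce the question of whether $z\in\W$, for certain small
$z$, to questions about round disks.

\subsection{The spiral}

For a large odd integer $N$ and a bounded complex number $\tau$ put
$$\eta=\frac{\pi i}{N+\tau},\qquad q=e^{-\eta},\qquad z=1-q,\qquad
b=q+z^2,\qquad \eps=\frac\pi N,$$
and write $q^\xi:=e^{-\xi\eta}$ for $\xi\in\C$. Thus $q^{N+\tau}=-1$, and both
$\eta$ and $z$ equal $i\eps+O(\eps^2)$.

All quantities below are sequences indexed by $N\to\infty$. Assertions are meant
for large $N$, and in proofs we pass to subsequences freely. Throughout
\S~\ref{section:beads} we assume that
$$\tau\to 2i.$$
In particular $|q|<1$, so $w_z$ is defined.

Change coordinates by $x\mapsto 1-(2-z)x$. The maps $f_z,g_z$ become
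$$f(x)=b-zx,\qquad g(x)=-qx.$$
Let $\gamma:I\to\C$ be the squiggle in this coordinate, and $K$ its image. Both
maps take the disk of radius $|b|/(1-|z|)$ about $0$ into itself, so
\begin{equation}\label{eq:radius}
|x|\le 1+O(\eps)\quad\text{and}\quad f(x)=1+O(\eps)\qquad\text{for }x\in K.
\end{equation}
The intervals $G^jF(I)$ with $j\ge0$ cover $I$ except for the fixed point $2/3$
of $G$, and $\gamma(2/3)=0$. So $K$ is the union of $\{0\}$ and the {\em beads}
$$g^jfK=(-q)^j(b-zK),\qquad j\ge 0.$$
The curve begins by running through the even beads in order.

For $v\to -e^{-\pi i\theta}$ with $-1<\theta<1$, the principal logarithm gives a
magnified coordinate
$$\omega(v):=\frac{i(N+\tau)}{\pi}\Log(-v/b),\qquad\text{so that}\quad
v=-bq^{\omega(v)}.$$
It satisfies
\begin{equation}\label{eq:omega}
\omega(v)/N\to\theta,\qquad \Im\omega(v)=\eps^{-1}\log|v|+O(1).
\end{equation}

\subsection{Averages}

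For $\sigma\in\C$ put
$$M_\sigma(x,y):=\tfrac12\bigl(q^{-\sigma/2}x+q^{\sigma/2}y\bigr)
=M_{-\sigma}(y,x).$$
Suppose $x=-q^{\xi}f(x')$ and $y=-q^{\xi'}f(y')$ for some $\xi,\xi'\in\C$.
Direct substitution gives
\begin{equation}\label{eq:renormalize}
\begin{gathered}
M_{\sigma'}(x',y')=\frac{b\cosh(\sigma'\eta/2)+q^{-m}M_\sigma(x,y)}{z},\\
\text{where}\quad m=(\xi+\xi')/2,\quad \sigma'=\sigma+\xi'-\xi.
\end{gathered}
\end{equation}
Accordingly, for an odd integer $r$ we define
$$S_r:=M_{\tau+r}(K\times K),\qquad C_r:=\cosh\frac{(\tau+r)\eta}2,\qquad
\Phi_{m,r}(v):=\frac{bC_r+q^{-m}v}{z}.$$
If $r$ and $\omega(v)-m$ are bounded, then
\begin{equation}\label{eq:child}
\Phi_{m,r}(v)=\frac bz\bigl(C_r-q^{\omega(v)-m}\bigr)=\omega(v)-m+O(\eps).
\end{equation}

\begin{definition}[Nodes]
A {\em node} is a pair $(v,r)$ with $v\in\C$ and $r=\pm1$. It is {\em live} if
$v\in S_r$. For an integer $m\ge2$, its $m$th {\em child} is
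$(\Phi_{m,r'}(v),r')$, where $r'=r$ for odd $m$ and $r'=-r$ for even $m$.
\end{definition}

\begin{lemma}[Disks]\label{lemma:disk}
A node $(v,r)$ is live if either
\begin{enumerate}
\item it has a live child; or
\item $v\to p$ with $0<|p|<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply \eqref{eq:renormalize} with $\sigma=\tau+r$, taking
$(\xi,\xi')=(m,m)$ if $m$ is odd and $(\xi,\xi')=(m+r,m-r)$ if $m$ is even.
These are positive odd integers, so $x',y'\in K$ implies $x,y\in K$.

For (2), note that for $k\le 2N$ the bead $g^{2k}fK$ is within $O(\eps)$ of
$e^{-2ki\eps}$. So there are paths $\ell:[0,4\pi]\to K$ converging uniformly to
$s\mapsto e^{-is}$, and $M_{\tau+r}(\ell(s),\ell(t))$ converges uniformly to
$(e^{-is}+e^{-it})/2$. The limit takes the value $p$ at an interior point of the
square, and is a local diffeomorphism there because $0<|p|<1$. By degree, the
approximating maps take the value $v$.
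\end{proof}

\subsection{Descent}

We need a converse to Lemma~\ref{lemma:disk}(1). The first step is to see which
beads can contribute to an average near the unit circle. The integers $l,l'$
below record how many arms of the spiral lie outside these beads.

\begin{lemma}[Magnification]\label{lemma:magnify}
Let $v=M_\sigma(x,y)$ with $x,y\in K$, where $\sigma=o(N)$ and $\Im\sigma$ is
bounded. Suppose $v\to-e^{-\pi i\theta}$ with $0\le\theta<1$, and
$\Im\omega(v)$ is bounded below. Then $x,y\neq0$. Write $x=g^jf(x')$ and
$y=g^kf(y')$ in any way, with $j,k\ge0$ and $x',y'\in K$.

There are integers $l,l'\ge0$, with $j+l$ and $k+l'$ odd, such that
\eqref{eq:renormalize} holds for
$$\xi=j-l(N+\tau),\qquad \xi'=k-l'(N+\tau).$$
Moreover $\sigma'=o(N)$, and $v':=M_{\sigma'}(x',y')$ satisfies
\begin{equation}\label{eq:magnify}
|v'|\le1+o(1),\qquad v'=\omega(v)-m+i\beta+o(1)\quad\text{with }\beta\ge0.
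\end{equation}
In particular $\Im\omega(v)+l+l'\le1+o(1)$. If $v'$ converges to a point of the
unit circle, then $x'$ has the same limit.
\end{lemma}
\begin{proof}
The weights $q^{\pm\sigma/2}$ tend to $1$ and have modulus $1+O(\eps)$. By
\eqref{eq:omega} we have $|v|\ge1-O(\eps)$. So by \eqref{eq:radius} all of
$|x|,|y|,|v|$ are $1+O(\eps)$, and by strict convexity of the disk $x$ and $y$
have the same limit as $v$. Hence $\omega(x),\omega(y),\omega(v)$ are all
$\theta N+o(N)$ and have bounded imaginary part.

Taking logarithms in $x=(-q)^j(b-zx')$ gives $\omega(x)=j-l(N+\tau)+O(1)$ for an
integer $l$ with $j+l$ odd, and then $(-q)^j=-q^\xi$. Imaginary parts show that
$l$ is bounded. Real parts show that $j/N-l\to\theta<1$, so $l\ge0$. The same
applies to $y$. Thus $\sigma'$ and $d:=\omega(v)-m$ are $o(N)$ and have bounded
imaginary part. The bound on $|v'|$ and the last assertion follow as in the
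first paragraph.

Now $\sigma'\eta/2=i\psi+O(\eps)$ with $\psi$ real and $\psi\to0$. So
\eqref{eq:renormalize} reads
$$q^d=\cosh(\sigma'\eta/2)-zv'/b=\cos\psi-\eta v'+o(\eps).$$
Taking logarithms, $-d\eta=\log\cos\psi-\eta v'+o(\eps)$. Since
$\Re(d\eta)=O(\eps)$, the nonnegative number $\beta:=-\eps^{-1}\log\cos\psi$ is
bounded. Dividing by $\eta$ gives \eqref{eq:magnify}. Finally,
$-\Im m=l+l'+o(1)$.
\end{proof}

Beads with $|j-k|$ large produce points of sets $S_{r'}$ with $|r'|\ge3$, which
are not children. The next lemma rules these out under the following condition.

\begin{definition}[Tame]
A node $(v,r)$ is {\em tame} if $v\to ie^{i\phi}$ with
$-30^\circ\le r\phi\le15^\circ$, and $\liminf\Im\omega(v)\ge\sqrt3/2$.
\end{definition}

\begin{lemma}[Shadows]\label{lemma:shadow}
Let $(v,r)$ be tame, and let $r'=o(N)$ be odd with $|r'|\ge3$. Put
$v'=v+(b/z)(C_{r'}-C_r)$. If $v'-v\to0$, then $v'\notin S_{r'}$.
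\end{lemma}
\begin{proof}
The identity $\cosh X-\cosh Y=2\sinh\frac{X+Y}2\sinh\frac{X-Y}2$ gives
$v'-v=(1+o(1))\eta\Delta$, where
$$\Delta=\frac{(r'-r)(r'+r+4i)}8=\frac{r'^2-1}8\,(1+ir\chi),\qquad
\chi=\frac4{rr'+1}\in[-2,1].$$
Hence $\omega(v')-\omega(v)=(1+o(1))\,ie^{-i\phi}\Delta$, whose imaginary part is
$$\frac{r'^2-1}8\bigl(\cos\phi+\chi\sin(r\phi)+o(1)\bigr).$$
This exceeds $1/3$, because $\cos30^\circ-\sin30^\circ$ and
$\cos15^\circ-2\sin15^\circ$ both do. So
$\liminf\Im\omega(v')\ge\sqrt3/2+1/3>1$. By Lemma~\ref{lemma:magnify} this is
impossible for a point of $S_{r'}$.
\end{proof}

\begin{lemma}[Descent]\label{lemma:descent}
Let $(v,r)$ be tame, and suppose $\omega(v)-m_0\to p$ for some integers $m_0$,
where $|p-n|\ge1$ for all $n\in\Z$. Suppose the $(m_0+n)$th child is tame for
each $n$ with $|p-n|=1$. If $(v,r)$ is live, then so is one of these children.
In particular, if there is no such $n$, then $(v,r)$ is not live.
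\end{lemma}
\begin{proof}
Apply Lemma~\ref{lemma:magnify} with $\sigma=\tau+r$. Since $\Im p>0$ we have
$l=l'=0$. Thus $j,k$ are odd, $m=(j+k)/2$ is an integer, and
$v'=\Phi_{m,r'}(v)\in S_{r'}$ for $r'=r+k-j$. By \eqref{eq:magnify} we may
assume $n:=m-m_0$ is constant, and $|p-n+i\beta|\le1+o(1)$. This forces
$|p-n|=1$ and $\beta\to0$, so $v'\to p-n$.

Let $(v_1,r_1)$ be the $m$th child. By \eqref{eq:child} we also have
$v_1\to p-n$, and by definition $v'=v_1+(b/z)(C_{r'}-C_{r_1})$. So $r'=\pm1$ by
Lemma~\ref{lemma:shadow}. But $r'=r+2(k-m)\equiv r_1\pmod 4$. Hence
$(v',r')=(v_1,r_1)$, and this child is live.
\end{proof}

\subsection{Deciding whether $z\in\W$}

The {\em root} is the node $(v_0,1)$, where
\begin{equation}\label{eq:root}
v_0:=\frac bz\,q^{-1/2}\sinh\frac{\tau\eta}2
=\frac bz\Bigl(C_1-q^{\tau/2}\cosh\frac\eta2\Bigr)=\frac\tau2+O(\eps).
\end{equation}

\begin{lemma}[Root]\label{lemma:root}
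If the root is live then $z\notin\W$. If the root is tame, the converse holds.
\end{lemma}
\begin{proof}
Since $(-q)^N=q^{-\tau}$, the equation $fg(x)=g^Nf(y)$ is equivalent to
$M_{\tau+1}(y,x)=v_0$. So the root is live exactly when $fgK$ meets $g^NfK$.
These sets are the images under $\gamma$ of disjoint intervals, which proves the
first claim.

For the converse we use a relation from \cite{Calegari}. The similarity
$h(x)=q^2b+zqx$ satisfies
$$hf(x)=qb-z^2qx=ffg(x),\qquad hg(x)=q^2(b-zx)=ggf(x).$$
Likewise $H(t)=3/8+t/4$ satisfies $HF=FFG$ and $HG=GGF$. Since $F(I)$ and $G(I)$
cover $I$, it follows that $\gamma\circ H=h\circ\gamma$.

Suppose $z\notin\W$, and choose $s<t$ with $\gamma(s)=\gamma(t)$ and $t-s$
maximal. None of $F(I),G(I),H(I)$ contains both $s$ and $t$, since otherwise
their preimages would be farther apart. In particular $s<1/2<t$. Then
$\gamma(s)=f(x)$ with $x=\gamma(1-2s)$. This point is not $0$, so $t\in G^nF(I)$
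for some $n\ge1$, and $f(x)=(-q)^nf(y)$ for some $y\in K$. Taking logarithms,
$$n-e(N+\tau)=x-y+O(\eps)\qquad\text{for an integer }e\equiv n\pmod 2.$$
The right side has modulus at most $2+o(1)$, and $\tau\to2i$. So $(n,e)$ is
$(N,1)$ or $(2,0)$.

If $n=N$ then $x-y\to-2i$, so $x\to-i$. By \eqref{eq:radius} the point $x$ is not
in $fK$. So it is in $gK$, and the root is live.

It remains to exclude $n=2$. In that case $t\in[1/2,5/8]$, so $s<3/8$ and
$x\in ffK\cup gK$. The equation $f(x)=q^2f(y)$ is equivalent to
$$M_3(g(x),y)=-b\cosh(\eta/2)=:v.$$
Here $\omega(v)\to0$, so Lemma~\ref{lemma:magnify} applies with $\theta=0$, and
$l+l'\le1$. Since $g(x)\in gffK\cup g^2K$, we may write $g(x)=g^jf(x')$ in such
a way that
\begin{equation}\label{eq:alternative}
\text{either}\quad j\ge2,\qquad\text{or}\quad j=1\text{ and }x'\to1.
\end{equation}

If $l=l'=0$ then $j,k$ are odd, so \eqref{eq:magnify} forces $j=k=1$ and
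$v'\to-1$. Then $x'\to-1$, contrary to \eqref{eq:alternative}.

If $l+l'=1$ then $m\in\Z-\tau/2$, so \eqref{eq:magnify} forces $m=-\tau/2$ and
$v'\to i$. Then $x'\to i$, so $j\ge2$. If $l=0$ then $j$ is odd and
$\sigma'=-(\tau+2j-3)$, while if $l'=0$ then $\sigma'=\tau+2k+3$. Either way
$v'\in S_{r'}$ for an odd $r'\ge3$ with $r'=o(N)$. By \eqref{eq:renormalize} and
\eqref{eq:root},
$$v'=\frac bz\Bigl(C_{r'}-q^{\tau/2}\cosh\frac\eta2\Bigr)
=v_0+\frac bz(C_{r'}-C_1).$$
Since $v_0\to i$ as well, this contradicts Lemma~\ref{lemma:shadow}.
\end{proof}

\section{Steering to an island}

We now choose $z$ so that the relevant descendants of the root form a tree
shaped like the letter Y. The trunk and the two branches are grown at the same
time, and are joined only at the end.

\subsection{Windows}

From now on $N\equiv3\pmod6$, and $\rho:=e^{\pi i/3}$. Let $a$ be a complex
variable independent of $\tau$, and put
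$$a^*:=e^\eta a+\frac bz\,(C_{-1}-e^\eta C_1).$$
If $(a,1)$ is the $m$th child of some node, then $(a^*,-1)$ is the $(m+1)$th
child of that node. Define holomorphic functions of $(\tau,a)$ with values in
$\C^3$ by
$$U^0:=\bigl(v_0,\ \Phi_{2N/3-1,\,1}(a),\ \Phi_{N/3-1,\,1}(a^*)\bigr),\qquad
U^{n+1}_j:=\Phi_{m^n_j,\,1}(U^n_j),$$
where $j=1,2,3$ and the $m^n_j$ are large odd integers to be chosen. Since
$2N/3-1$ is odd and $N/3-1$ is even, $(U^0_2,1)$ is a child of $(a,1)$ and
$(U^0_3,1)$ is a child of $(a^*,-1)$. Each $(U^{n+1}_j,1)$ is a child of
$(U^n_j,1)$. These formulas, and the expansions \eqref{eq:child} and
\eqref{eq:root}, do not involve $K$ and are valid for any bounded $\tau$.

We multiply vectors coordinatewise. For $c\in(\C^*)^3$ let $\Pi_c\subset\C^3$ be
the complex plane $\sum c_ju_j=0$. Call $c$ {\em generic} if
$\Z c_1+\Z c_2+\Z c_3$ is dense in $\C$. Kronecker's theorem says that
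$\Z^2+\Z(x,y)$ is dense in $\R^2$ when $1,x,y$ are linearly independent over
$\Q$. So $c$ is generic if the three numbers
$c_j\wedge c_k:=\Im(\bar c_jc_k)$, $j<k$, are linearly independent over $\Q$.

\begin{definition}[Window]
A {\em window} for $U^n$ with {\em center} $p\in\C^3$ and {\em slope} $c$ is a
sequence of holomorphic substitutions $(\tau,a)=\iota(u)$, defined on balls that
exhaust $\Pi_c$ as $N\to\infty$, under which $U^n\to p+u$ locally uniformly. We
also require that $\tau$ be locally bounded, and tend to $2i$ at $u=0$.
\end{definition}

\begin{lemma}[First window]\label{lemma:start}
There is a window for $U^0$ whose center $p^0$ and slope $c^0$ have the
following properties:
\begin{enumerate}
\item each $p^0_j$ has the form $ie^{i\phi}$ with $|\phi|<15^\circ$;
\item $c^0p^0$ is generic, and $|c^0_2|=|c^0_3|$; and
\item in this window $a\to\rho$ and $a^*\to\rho^2$, while
$\omega(a)-(2N/3-1)$ and $\omega(a^*)-(N/3-1)$ have the same limits as $U^0_2$
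and $U^0_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D=\rho-1/\sqrt3$, so that $|D|^2=(4-\sqrt3)/3$. Then $D$ is the sum of the
unit vectors $A=D(\frac12+i\delta)$ and $B=D(\frac12-i\delta)$, where $\delta>0$
and $\delta^2=|D|^{-2}-\frac14=(35+12\sqrt3)/52$. Put
$$c^0=(-i/\sqrt3,\ \rho,\ -\rho^2),\qquad p^0=(i,\ A/\rho,\ \rho B).$$
Then $c^0p^0=(1/\sqrt3,A,B)$, and the sum of these coordinates is $\rho$. To the
nearest degree, $\arg D=95^\circ$ and $\arg(\frac12+i\delta)=64^\circ$. So the
arguments of the $p^0_j$ are within a degree of $90^\circ,99^\circ,91^\circ$,
which gives (1).

The coordinates of $c^0p^0$ generate the same group as $1/\sqrt3,D,A$, and
$$\frac1{\sqrt3}\wedge D=\frac12,\qquad
\frac1{\sqrt3}\wedge A=\frac14+\frac{\sqrt3-2}6\,\delta,\qquad
D\wedge A=\frac{4-\sqrt3}3\,\delta.$$
A rational relation among these would put $\delta$ in $\Q(\sqrt3)$. But the norm
of $\delta^2$ is $793/52^2$, which is not a square. This gives (2).

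For $u\in\Pi_{c^0}$ put $Y=p^0+u$, so that $\sum c^0_jY_j=\rho$. Substitute
$$\tau=2Y_1,\qquad a=-bq^{2N/3-1+Y_2}
=\rho\bigl(1-\eta(Y_2-2\tau/3)\bigr)+O(\eps^2).$$
We have $e^\eta C_1-C_{-1}=e^{(\tau+1)\eta/2}\sinh\eta$ and
$b/z=e^{-\eta/2}\eta^{-1}(1+O(\eps^2))$. Therefore
$$a^*=e^\eta a-e^{\tau\eta/2}+O(\eps^2)
=\rho^2\bigl(1-\eta(Y_3-\tau/3)\bigr)+O(\eps^2).$$
The last step uses $\rho-1=\rho^2$, the identity
$\frac23\rho-\frac13\rho^2-\frac12=\frac{i}{2\sqrt3}$, and $\sum c^0_jY_j=\rho$.
Thus $\omega(a)=2N/3-1+Y_2$ and $\omega(a^*)=N/3-1+Y_3+O(\eps)$. By
\eqref{eq:child} and \eqref{eq:root} we get $U^0\to Y$, and (3) holds.
\end{proof}

The next lemma is the heart of the construction. It says that after one more
magnification the three coordinates can be placed wherever we like.

\begin{lemma}[Steering]\label{lemma:steer}
Let $\iota$ be a window for $U^n$ with center $p$ and slope $c$. Suppose that
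$|p_j|=1$ and $\Im p_j>0$ for each $j$, and that $cp$ is generic. Let
$p'\in\C^3$ be arbitrary. Along a subsequence there are odd integers $m^n_j$, and
affine maps $\alpha:\Pi_{cp}\to\Pi_c$ tending to $0$, such that
$\iota\circ\alpha$ is a window for $U^{n+1}$ with center $p'$ and slope $cp$. In
this window $\omega(U^n_j)-m^n_j$ has the same limit as $U^{n+1}_j$.
\end{lemma}
\begin{proof}
Write points of $\Pi_c$ as $-ipu$ with $u\in\Pi_{cp}$. The map
$u\mapsto(|p_j-ip_ju_j|)_j$ has derivative $u\mapsto\Im u$ at $0$. This takes
$\Pi_{cp}$ onto $\R^3$, because the $c_jp_j$ span $\C$ over $\R$. Holomorphic
maps converge together with their derivatives. So the implicit function theorem
gives points $u^\circ\to0$ in $\Pi_c$ at which all three coordinates of
$U^n\circ\iota$ have modulus exactly $1$.

At $u^\circ$ the numbers $\omega(U^n_j)$ have bounded imaginary part, by
\eqref{eq:omega}. Choose odd integers $m_j$ a bounded distance from them, and a
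subsequence along which the differences $\omega(U^n_j)-m_j$ converge, say to
$d_j$. Note that $m_j\to+\infty$, because $\Im p_j>0$.

Put $\alpha(u)=u^\circ-i\eps pu$. Moving from $u^\circ$ to $\alpha(u)$ multiplies
$U^n_j$ by $1-i\eps u_j+o(\eps)$. By Cauchy's estimate it changes $\tau$ by
$O(\eps)$, and so it changes $b$ by $O(\eps^3)$. From the definition of $\omega$,
under the substitution $\iota\circ\alpha$ we get
$$\omega(U^n_j)-m_j\to d_j+u_j$$
locally uniformly.

By changing the $m_j$ by even integers and translating $u$, we may replace $d$
by any point of $d+2\Z^3+\Pi_{cp}$. This set is dense in $\C^3$, since $cp$ is
generic. Take points of it converging to $p'$, and pass to a diagonal
subsequence, sparse enough that $\alpha$ still tends to $0$. This arranges
$d=p'$, and \eqref{eq:child} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:islands}}

\mbox{}

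\medskip\noindent
{\em Turning the rows.} Choose $p=(ie^{i\phi_1},ie^{i\phi_2},ie^{i\phi_3})$ with
$|\phi_j|<15^\circ$, so that $c^0p^0p^{n}$ is generic for every power $p^n$ with
$n\ge1$, and $p_2/p_3$ is not a root of unity. Almost every choice works. Indeed,
the three wedge products are nonzero multiples of the functions
$\sin(n(\phi_k-\phi_j)+\text{const})$, which are analytic and linearly
independent, so each rational relation holds only on a null set.

The powers of $p_2/p_3$ are dense in the unit circle. So we may fix $L\ge2$ such
that $c:=c^0p^0p^{L-1}$ satisfies
$$|\kappa-1|<1/10,\qquad\text{where }\kappa:=c_2/c_3.$$
Start with Lemma~\ref{lemma:start} and apply Lemma~\ref{lemma:steer} $L$ times.
Take $p'=p$ the first $L-1$ times, and the last time take
$$p'=(\rho,\lambda,\lambda),\qquad\text{where }\lambda:=\tfrac12+\tfrac9{10}i.$$
We obtain a window for $U^L$ with this center and with slope $c$. All the maps
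$\alpha$ tend to $0$. So in this window, locally uniformly,
$$\tau\to2i,\quad a\to\rho,\quad a^*\to\rho^2,\quad U^0\to p^0,\quad
U^n\to p\ \text{ for }0<n<L.$$

\medskip\noindent
{\em Joining the tree.} Use $u_1$ and $\zeta:=u_2$ as coordinates on $\Pi_c$.
We have $U^L_1-a\to u_1$. By Rouch\'e's theorem, for $|\zeta|<1$ the equation
$U^L_1=a$ has a unique solution with $|u_1|<1$. The solution is holomorphic in
$\zeta$ and tends uniformly to $0$. Substituting it, we make $z=z_N(\zeta)$ a
holomorphic function of $\zeta$ alone, and
$$U^L_2\to\lambda+\zeta,\qquad U^L_3\to\lambda-\kappa\zeta.$$
Now $(a,1)$ and $(a^*,-1)$ are consecutive children of $(U^{L-1}_1,1)$. So we
have a tree of descendants of the root, in which arrows point to children and
every node other than $a^*$ has $r=1$:
$$v_0=U^0_1\to\cdots\to U^{L-1}_1\to
\begin{cases}
a\phantom{^*}\to U^0_2\to\cdots\to U^{L-1}_2,\\
a^*\to U^0_3\to\cdots\to U^{L-1}_3.
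\end{cases}$$
Every node shown is tame. For $a$ and $a^*$ we have $r\phi=-30^\circ$, and for
the others $|\phi|<15^\circ$. The limit of $\Im\omega$ at a node is the imaginary
part of the limit of its child. This is at least $\sqrt3/2$ at every node but
the two leaves, and at the leaves also when $\zeta=0$, which is the only case in
which we use or claim tameness.

\medskip\noindent
{\em The center lies in $\W$.} Let $\zeta=0$, and suppose $z\notin\W$ along a
subsequence. By Lemma~\ref{lemma:root} the root is live. Apply
Lemma~\ref{lemma:descent} repeatedly. For $|\phi|<15^\circ$ the point
$ie^{i\phi}$ is at distance $1$ from $0$ and farther from all other integers.
The point $\rho$ is at distance $1$ from $0$ and from $1$, and farther from all
other integers. So at each step a child in the tree is live, and we arrive at a
live leaf $U^{L-1}_j$. There $\omega(U^{L-1}_j)-m^{L-1}_j\to\lambda$, whose
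distance from $\Z$ is $\sqrt{1.06}>1$. This contradicts
Lemma~\ref{lemma:descent}. Hence $z_N(0)\in\W$ for large $N$.

\medskip\noindent
{\em The circle misses $\W$.} Let $\zeta_N\to\zeta$ be any convergent sequence on
the circle $|\zeta|=1/2$. By \eqref{eq:child}, the leaves have children with
limits
$$\lambda+\zeta,\quad\lambda+\zeta-1,\quad\lambda-\kappa\zeta,\quad
\lambda-\kappa\zeta-1.$$
If $\kappa$ were $1$, their moduli would be the distances from $\zeta$ to the
four points $\pm\frac12\pm\frac9{10}i$. The least of these distances is at least
$|\lambda|-\frac12>\frac12$, and its square is
$$1.31-|\Re\zeta|-1.8\,|\Im\zeta|\le0.81.$$
Since $|\kappa\zeta-\zeta|<0.05$, one of the four limits has modulus between
$0.45$ and $0.95$. By Lemma~\ref{lemma:disk} that child is live, and so are all
its ancestors. Thus $z\notin\W$ by Lemma~\ref{lemma:root}. By compactness, for
large $N$ the image under $z_N$ of the whole circle is disjoint from $\W$.

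\medskip\noindent
{\em Conclusion.} For large $N$ the holomorphic function $z_N$ is therefore not
constant, so $V_N:=z_N(\{|\zeta|<1/2\})$ is open. Its frontier lies in the image
of the circle, and so misses $\W$. Hence $V_N\cap\W$ is a nonempty subset of
$\W$ that is both open and closed, and $V_N$ contains a component of $\W$. The
sets $V_N$ shrink to $0$, which is not in $\W$. So every neighborhood of $0$
contains infinitely many components of $\W$. \qed

\begin{remark}
The argument passes to subsequences, and gives no numerical location for an
island. It says nothing about the particular island found in \cite{Calegari}, or
about the spiral of islands that is expected there to lie beside it.
\end{remark}

\end{document}
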